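\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mG}{\mathbb{G}_m}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cdef}[1]{\textsf{\textit{#1}}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
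\newtheorem{corox}[thmx]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integral points on varieties with non-trivial \'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over a number field, and let $\varphi\colon Y\to X$ be an \'etale cover of degree $d$. Achenjang and Morrow showed that if $\varphi$ is geometrically Galois and $d\geq 2n^2$, then $X\setminus\varphi(D)$ is arithmetically hyperbolic for a general member $D$ of a suitable ample complete linear system on $Y$. We prove this for every cover with $d\geq n+2$, with an explicit line bundle. For Galois covers of any degree $d\geq 2$ we prove it, over a finite extension, for a general member of a base-point-free subsystem. We also show that every $X$ carries two smooth ample divisors whose union has arithmetically hyperbolic complement.
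\end{abstract}

\maketitle

\section{\bf Introduction}
\label{sec:intro}

The aim of this paper is to show that an \'etale cover of small degree already suffices to produce mildly singular irreducible divisors whose complements have finitely many integral points.

The model for such statements is Siegel's theorem \cite{Siegel}: an affine curve over a number field has finitely many integral points if it has positive genus or at least three points at infinity. We call a variety \emph{arithmetically hyperbolic} if this finiteness holds over all rings of $S$-integers of all number fields (Definition~\ref{defn:hyperbolic}).

In dimension $n\geq 2$, most known results need a boundary with many components. Building on the method of Corvaja and Zannier \cite{CZ} and on work of Levin \cite{Levin}, Heier and Levin \cite[Theorem 1.4]{HL} proved that the complement of $2n^2$ ample divisors in general position is arithmetically hyperbolic. When the divisors are numerically proportional, more follows from the theorem of Faltings and Vojta on semi-abelian varieties. In that case $n+2$ divisors force integral points to be non-dense, and $2n+1$ force them to be finite; see Vojta \cite{Vojta96} and Noguchi--Winkelmann \cite{NW}.

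Irreducible boundaries are harder. Faltings treated ample divisors on abelian varieties \cite{Faltings91} and certain branch curves in $\mP^2$ \cite{Faltings02}; see also \cite{Zannier} and \cite[Section 13]{Levin}. Achenjang and Morrow \cite[Theorem A]{AM} had the idea of splitting an irreducible divisor in an \'etale cover. Given a geometrically Galois cover $\varphi\colon Y\to X$ of degree at least $2n^2$, they found an ample line bundle $\sL$ on $Y$ such that $X\setminus\varphi(D)$ is arithmetically hyperbolic for a general $D\in|\sL|$. If one takes $\sL$ to be pulled back from $X$ and quotes \cite{NW} in place of \cite{HL}, their argument gives the bound $2n+1$. This is the best bound that we can extract from the literature.

Recently Chen, Garcia-Fritz, Mathur and Pasten \cite{CGMP} proved that every normal projective variety of dimension at least two has \emph{some} geometrically irreducible divisor with arithmetically hyperbolic complement. Their construction starts from dual varieties of curves, which are special and have cuspidal singularities. It does not address general members of a linear system, or images of smooth divisors under \'etale maps. So the following question remains.

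\begin{question}\label{question}
How small can the degree of $\varphi$ be in the theorem of Achenjang and Morrow?
\end{question}

\subsection*{Main contributions}
Throughout, $F$ is a number field, and covers are geometrically connected (see Section~\ref{subsec:covers}). Our first result lowers the bound to $n+2$, removes the Galois hypothesis, and specifies the line bundle.

\begin{thmx}\label{thmx:A}
Let $X$ be a smooth projective $F$-variety of dimension $n\geq 2$, and let $\varphi\colon Y\to X$ be an \'etale cover of degree at least $n+2$. Let $\sA$ be very ample on $X$, and put $\sL=\varphi^*(\omega_X\otimes\sA^{m})$ with $m\geq n+3$. Then $\sL$ is ample, and for a general $D\in|\sL|$:
\begin{enumerate}
\item $D$ is smooth and geometrically irreducible, and $\varphi(D)$ is an ample normal crossings divisor with normalization $D$;
\item $X\setminus\varphi(D)$ is arithmetically hyperbolic.
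\end{enumerate}
\end{thmx}

This is a case of a statement about other line bundles. Let $d=\deg\varphi$. Choose any connected \'etale cover $W$ of $X_{\Fbar}$ that admits $d$ distinct $X$-morphisms $g_1,\dots,g_d\colon W\to Y_{\Fbar}$. Let $r$ be the largest dimension of a fibre of the Albanese map of $W$, and let $\rho$ be the rank of the subgroup of $\NS(W)$ generated by the $g_i^*\sL$. Thus $\rho=1$ if $\sL$ is the pullback of an ample bundle on $X$. We call $\sL$ \emph{$k$-separating} if $\varphi_*\sL\otimes\sA^{-k}$ is globally generated for some very ample $\sA$ on $X$.

\begin{thmx}\label{thmx:B}
Let $X$ be a smooth projective $F$-variety of dimension $n\geq 2$, let $\varphi\colon Y\to X$ be an \'etale cover of degree $d$, and let $\sL$ be a $k$-separating line bundle on $Y$, where $k\geq 1$. Suppose that one of the following holds:
\[
\textup{(i)}\ \ k(d-\rho-r)\geq n;\qquad
\textup{(ii)}\ \ k\geq 2\text{ and }d-\rho\geq n+1;\qquad
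\textup{(iii)}\ \ d-\rho\geq 2n-1.
\]
Then $\sL$ is ample, and a general $D\in|\sL|$ satisfies \textup{(1)} and \textup{(2)} of Theorem~\ref{thmx:A}.
\end{thmx}

By (i), degree $r+2$ suffices for a suitable $\sL$. In particular, every non-trivial cover works if $X$ is finite over an abelian variety. For $k=\rho=1$, the bound $d\geq 2n$ in (iii) is optimal, and so is the bound $d\geq n+r+1$ in (i) whenever $1\leq r\leq n-1$ (Example~\ref{exam:sharp}).

If the linear system is not required to be complete, we can reach every degree greater than one.

\begin{thmx}\label{thmx:C}
Let $X$ be a smooth projective $F$-variety of dimension $n\geq 2$, let $\varphi\colon Y\to X$ be a geometrically Galois cover of degree $d\geq 2$, and let $p$ be a prime dividing $d$. After a finite extension of $F$, which is unnecessary if $d=2$, there are an ample line bundle $\sL$ on $Y$ and a base-point-free linear system $\mathfrak d\subset|\sL|$ of dimension $h^0(Y,\sL)/p$ with the following property. A general $D\in\mathfrak d$ is smooth and geometrically irreducible, $\varphi(D)$ is ample with normalization $D$, and $X\setminus\varphi(D)$ is arithmetically hyperbolic.
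\end{thmx}

\begin{corox}\label{corox:D}
Let $X$ be a smooth projective $F$-variety of dimension $n\geq 2$.
\begin{enumerate}
\item If the \'etale fundamental group of $X_{\Fbar}$ has at least $n+2$ elements, then over a finite extension of $F$ there are infinitely many geometrically irreducible ample normal crossings divisors on $X$ with arithmetically hyperbolic complement.
\item If this group is non-trivial, the same holds with ``normal crossings'' weakened to the condition that the normalization of the divisor is smooth and unramified over it.
\item With no hypothesis on this group, $X$ contains two smooth, geometrically irreducible, ample divisors whose union has arithmetically hyperbolic complement.
\end{enumerate}
\end{corox}

The proof of Theorem~\ref{thmx:B} also applies to entire curves.

\begin{thmx}\label{thmx:E}
Let $X$, $\varphi$ and $\sL$ be as in Theorem~\ref{thmx:A} or Theorem~\ref{thmx:B}, but defined over $\mC$. Then for a general $D\in|\sL|$, every holomorphic map $\mC\to X\setminus\varphi(D)$ is constant.
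\end{thmx}

What is new in Theorem~\ref{thmx:E} is that so little positivity is needed. For high powers of an ample bundle, Brotbek and Deng \cite{BD} prove hyperbolicity even when $d=1$. The arithmetic analogue of their theorem would be Theorem~\ref{thmx:A} in all degrees, for large $m$, and we do not prove it. Complete linear systems with $d\leq n+1$ remain open in general, as does the case $d=1$ of Theorem~\ref{thmx:C}; see Remark~\ref{rem:limits}.

Theorems~\ref{thmx:A}, \ref{thmx:B} and \ref{thmx:E} come from one geometric statement, Proposition~\ref{prop:noexceptional}. As in \cite{Vojta96,NW}, the complement of the $d$ conjugates of $D$ maps to a semi-abelian variety, and infinite sets of integral points give rise to subvarieties that dominate cosets of algebraic subgroups. We show that for general $D$ there are no such subvarieties: the tuples of points on one would move in too large a family. Theorem~\ref{thmx:C} uses a pencil with a double fibre, a classical source of finiteness through the Chevalley--Weil theorem (compare \cite{DG}). We take the double fibre to be a divisor that has finitely many rational points and an arithmetically hyperbolic complement. This controls all the fibres at once.

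\subsection*{Organization}
Section~\ref{sec:conventions} fixes notation and states the results that we quote. Theorems~\ref{thmx:A}, \ref{thmx:B} and \ref{thmx:E} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thmx:C} and Corollary~\ref{corox:D} in Section~\ref{sec:alldegrees}.

\section{\bf Conventions and Preliminaries}
\label{sec:conventions}

We collect here our notation for covers, the Diophantine and analytic input, and the basic properties of separating line bundles.

\subsection{Fields and algebraic geometry}
We regard $\Fbar$ as a subfield of $\mC$, and $K$ stands for either $F$ or $\mC$. A \cdef{variety} is separated, of finite type and geometrically integral. The letter $X$ always denotes a smooth projective $K$-variety of dimension $n\geq 2$. A property holds for a \cdef{general} member of a linear system if it holds at all $\Kbar$-points of a dense Zariski open subset defined over $K$. Such a subset has a dense set of $K$-points. The empty set has dimension $-\infty$.

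\subsubsection{\'Etale covers}\label{subsec:covers}
An \cdef{\'etale cover} of $X$ is a finite \'etale $K$-morphism $\varphi\colon Y\to X$ from a variety $Y$. Write $d$ for its degree. The cover is \cdef{geometrically Galois} if $Y_{\Kbar}$ has $d$ automorphisms over $X_{\Kbar}$.

We fix an \'etale cover $\pi\colon W\to X_{\Kbar}$ with $d$ distinct $X$-morphisms $g_1,\dots,g_d\colon W\to Y_{\Kbar}$, for example the Galois closure of $\varphi$. For each $w\in W(\Kbar)$, the points $g_1(w),\dots,g_d(w)$ are distinct and make up the fibre $\varphi^{-1}(\pi(w))$. Given a line bundle $\sL$ on $Y$ and a non-zero section $s$ with divisor $D$, we put
\[
\sL_i=g_i^*\sL,\qquad s_i=g_i^*s,\qquad D_i=g_i^*D,\qquad U_s=W\setminus(D_1\cup\dots\cup D_d).
\]
Then
\begin{equation}\label{eq:split}
\pi^*\varphi_*D=D_1+\dots+D_d\qquad\text{and}\qquad U_s=\pi^{-1}(X\setminus\varphi(D)).
\end{equation}

\subsection{Integral points and arithmetic hyperbolicity}
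It is convenient to work with models.

\begin{definition}\label{defn:hyperbolic}
A separated scheme $U$ of finite type over $\Fbar$ is \cdef{arithmetically hyperbolic} if every separated model of $U$ of finite type over the ring of $S$-integers of a number field has finitely many points over that ring. A scheme over $F$ is arithmetically hyperbolic if its base change to $\Fbar$ is.
\end{definition}

For the complement of a divisor in a projective variety, this agrees with the definition by Weil functions used in \cite{AM}; see \cite[Section 2.1]{CGMP}. For a projective scheme it says that there are finitely many points over each number field. By the theorem of Siegel and Mahler, $\mP^1$ minus three points is arithmetically hyperbolic, whereas $\mG$ is not.

\begin{lemma}\label{lem:permanence}
Let $h\colon U'\to U$ be a morphism of separated schemes of finite type over $\Fbar$.
\begin{enumerate}
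\item If $U$ and all closed fibres of $h$ are arithmetically hyperbolic, then so is $U'$. This applies in particular when $U$ is arithmetically hyperbolic and $h$ is quasi-finite.
\item If $h$ is finite, \'etale and surjective and $U'$ is arithmetically hyperbolic, then so is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge the field and $S$ so that $h$ extends to the models. In (1), an infinite set of integral points of $U'$ would have finite image, so infinitely many of its points would lie in one fibre. Part (2) is the integral Chevalley--Weil theorem \cite[\S5.1]{Vojta87}.
\end{proof}

\subsection{Semi-abelian varieties}
We write semi-abelian varieties additively. A \cdef{coset} is a translate of a connected algebraic subgroup, possibly the trivial one. Part (1) below is \cite[Theorem 0.2]{Vojta96}, which extends work of Faltings. Part (2) is the logarithmic Bloch--Ochiai theorem \cite{Noguchi81}.

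\begin{theorem}\label{thm:cosets}
Let $G$ be a semi-abelian variety.
\begin{enumerate}
\item If $G$ is defined over a number field, then an irreducible closed subvariety of $G$ containing a Zariski dense set of $S$-integral points is a coset.
\item If $G$ is defined over $\mC$, then the Zariski closure of the image of a holomorphic map $\mC\to G$ is a coset.
\end{enumerate}
\end{theorem}

A complex semi-abelian variety $G$ has only countably many connected algebraic subgroups $B$. Indeed, $\Lie B$ is spanned by a subgroup of the finitely generated group $\ker(\exp\colon\Lie G\to G)$.

\subsection{Separating line bundles}
The following is the only positivity condition that we need.

\begin{definition}\label{defn:separating}
Let $k\geq 1$. A line bundle $\sL$ on $Y$ is \cdef{$k$-separating}, with respect to a very ample line bundle $\sA$ on $X$, if $\varphi_*\sL\otimes\sA^{-k}$ is globally generated.
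\end{definition}

Such an $\sL$ is $j$-separating for $1\leq j\leq k$. It is also ample, because $\sL\otimes\varphi^*\sA^{-k}$ is a quotient of $\varphi^*(\varphi_*\sL\otimes\sA^{-k})$ and so is globally generated. If $\sM$ is ample on $X$, then $\varphi^*\sM^m$ is $k$-separating for $m\gg0$ by Serre's theorem. There is also a bound that does not depend on the cover.

\begin{lemma}\label{lem:explicit}
If $m\geq n+1+k$, then $\varphi^*(\omega_X\otimes\sA^m)$ is $k$-separating.
\end{lemma}

\begin{proof}
Put $\mathscr F=\varphi_*\sO_Y\otimes\omega_X\otimes\sA^{m-k}$. For $1\leq i\leq n$, Kodaira vanishing gives
\[
H^i(X,\mathscr F\otimes\sA^{-i})=H^i(Y,\omega_Y\otimes\varphi^*\sA^{m-k-i})=0.
\]
Hence $\mathscr F$ is globally generated by Mumford's theorem \cite[Theorem 1.8.5]{Lazarsfeld}.
\end{proof}

We call a tuple $(w_1,\dots,w_N)\in W(\Kbar)^N$ \cdef{free} if the evaluation map
\[
H^0(Y_{\Kbar},\sL)\longrightarrow\bigoplus_{j=1}^N\bigoplus_{i=1}^d\sL_i|_{w_j},\qquad s\longmapsto(s_i(w_j))_{i,j},
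\]
is surjective.

\begin{lemma}\label{lem:free}
Suppose that $\sL$ is $k$-separating and that the points $x_j=\pi(w_j)$, $1\leq j\leq N$, impose $N$ independent conditions on $H^0(X_{\Kbar},\sA^k)$. Then $(w_1,\dots,w_N)$ is free. In particular, this holds if the $x_j$ are distinct and $N\leq k+1$.
\end{lemma}

\begin{proof}
The $j$-th summand $\bigoplus_i\sL_i|_{w_j}$ is the fibre of $\varphi_*\sL$ at $x_j$. Take a section of $\sA^k$ that vanishes at all the given points except $x_j$, and multiply it by the global sections of $\varphi_*\sL\otimes\sA^{-k}$. This shows that the image contains the $j$-th summand. For the last assertion, use products of $k$ sections of $\sA$.
\end{proof}

\section{\bf Proof of Theorems \ref{thmx:A}, \ref{thmx:B} and \ref{thmx:E}}
\label{sec:proofs}

In this section $\sL$ is a $k$-separating line bundle on $Y$, and $V$ denotes $H^0(Y,\sL)$, viewed as an affine space. We begin with the geometry of a general member of $|\sL|$.

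\begin{lemma}\label{lem:bertini}
A general $D\in|\sL|$ is smooth and geometrically irreducible, and $\varphi(D)$ is an ample normal crossings divisor with normalization $D$.
\end{lemma}

\begin{proof}
We may work over $\Kbar$. Let $I\subset\{1,\dots,d\}$. Every point of $W$ is free, so
\[
\{(w,s)\in W\times V: s_i(w)=0\text{ for all }i\in I\}
\]
is a vector bundle over $W$, of total dimension $n+\dim V-\#I$. By generic smoothness, for general $s$ the scheme $\bigcap_{i\in I}D_i$ is empty or smooth of codimension $\#I$. Thus $\sum_iD_i$ is a reduced divisor with simple normal crossings.

Since $g_1$ is \'etale and surjective, $D$ is smooth. It is ample, hence connected \cite[Corollary III.7.9]{Hartshorne}, hence irreducible. By \eqref{eq:split}, $\varphi_*D$ is reduced and ample and has normal crossings. In particular, the finite map $D\to\varphi(D)$ is birational.
\end{proof}

Next we construct a map to a semi-abelian variety that does not depend on $s$. Let $\alpha\colon W\to\Alb(W)$ be an Albanese map, and set
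\[
\ell=d-\rho.
\]
The kernel of the homomorphism $\mZ^d\to\NS(W)$ given by $\sL_1,\dots,\sL_d$ has rank $\ell$. Choose a basis $a^{(1)},\dots,a^{(\ell)}$ of it. Since $\alpha^*\colon\Pic^0(\Alb(W))\to\Pic^0(W)$ is bijective, we can fix isomorphisms
\[
\bigotimes_{i=1}^d\sL_i^{a_i^{(m)}}\cong\alpha^*\sP_m\qquad\text{with }\sP_m\in\Pic^0(\Alb(W)),\quad 1\leq m\leq\ell.
\]
Let $G$ be the fibre product over $\Alb(W)$ of the complements of the zero sections of the $\sP_m$. By the Weil--Barsotti formula \cite[Chapter VII, \S3]{Serre}, $G$ is a semi-abelian variety over $\Kbar$. It is an extension of $\Alb(W)$ by $T=\mG^\ell$, where $T$ acts by scaling. We write $G_a$ for the fibre of $G$ over $a\in\Alb(W)$.

On the open set $\cU=\{(w,s)\in W\times V: w\in U_s\}$, where $U_0=\emptyset$, we have a morphism
\[
\Psi\colon\cU\to G,\qquad \Psi(w,s)=\Psi_s(w)=\Bigl(\prod_{i=1}^ds_i(w)^{a_i^{(m)}}\Bigr)_{1\leq m\leq\ell}\in G_{\alpha(w)}.
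\]
For fixed $w$, after trivializing the fibres $\sL_i|_w$, the point $\Psi_s(w)$ is the image of $(s_i(w))_i$ under a homomorphism $\chi\colon\mG^d\to T\cong G_{\alpha(w)}$. This homomorphism is surjective because the $a^{(m)}$ are linearly independent.

From here to the end of Proposition~\ref{prop:noexceptional}, we work over $\mC$.

\begin{definition}\label{defn:exceptional}
An irreducible closed subvariety $Z\subset U_s$ of positive dimension is \cdef{exceptional} if the Zariski closure of $\Psi_s(Z)$ is a coset of a connected algebraic subgroup $B\subset G$. We call $B$ the \cdef{group of $Z$}; it may be trivial. We write $\cS\subset V$ for the set of $s$ such that $U_s$ contains an exceptional subvariety.
\end{definition}

The following dimension count is the main step.

\begin{lemma}\label{lem:count}
Let $B\subset G$ be a connected algebraic subgroup, and let $b$ be the dimension of its image in $\Alb(W)$. Let $N\geq 2$, and let $\Sigma\subset W^N$ be a locally closed set of free tuples with
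\begin{equation}\label{eq:small}
\dim\Sigma\leq(N-1)(\ell+b).
\end{equation}
Then for $s$ outside a proper Zariski closed subset of $V$, there is no exceptional $Z\subset U_s$ with group $B$ such that $\Sigma$ contains a dense open subset of $Z^N$.
\end{lemma}

\begin{proof}
Put $t=\dim(B\cap T)$, so that $\dim B=b+t$. Consider the locally closed set
\[
\mathcal I=\{(w_1,\dots,w_N,s)\in\Sigma\times V:\ w_j\in U_s\text{ and }\Psi_s(w_j)-\Psi_s(w_1)\in B\text{ for all }j\}.
\]
Fix $(w_1,\dots,w_N)\in\Sigma$. On the open subset of $V$ where no $s_i(w_j)$ vanishes, we have the map
\[
s\longmapsto(\Psi_s(w_j))_j\in\prod_{j=1}^NG_{\alpha(w_j)}.
\]
Since the tuple is free, this map is the restriction of a linear surjection followed by $\chi^N$. Therefore all of its fibres have dimension $\dim V-N\ell$.

In the target, the tuples $(\gamma_j)$ with $\gamma_j-\gamma_1\in B$ for all $j$ form a set of dimension at most $\ell+(N-1)t$. This is because, once $\gamma_1$ is chosen, $(\gamma_1+B)\cap G_{\alpha(w_j)}$ is either empty or a translate of $B\cap T$. Hence the fibres of $\mathcal I\to\Sigma$ have dimension at most $\dim V-(N-1)(\ell-t)$. It follows that for $s$ outside a proper closed subset of $V$, the fibre $\mathcal I_s$ satisfies
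\[
\dim\mathcal I_s\leq\dim\Sigma-(N-1)(\ell-t)\leq(N-1)(b+t)=(N-1)\dim B.
\]
If $Z$ were as in the statement, then $\mathcal I_s$ would contain a dense open subset of $Z^N$. This is impossible, since $\dim Z\geq\max(1,\dim B)$ gives $N\dim Z>(N-1)\dim B$.
\end{proof}

There are infinitely many subgroups $B$, so Lemma~\ref{lem:count} by itself only controls sections outside a countable union of closed subsets. Such a union could contain every algebraic point of $V$. The next lemma removes this difficulty. Detecting cosets by invariant vector fields is a standard device in work on Bloch's theorem; compare \cite{Kawamata}.

\begin{lemma}\label{lem:constructible}
The set $\cS$ is constructible.
\end{lemma}

\begin{proof}
Write $\cS=\cS_0\cup\cS_1$, where $\cS_0$ accounts for the exceptional subvarieties with trivial group and $\cS_1$ for the others. Let $\Phi\colon\cU\to G\times V$ be the morphism $(w,s)\mapsto(\Psi_s(w),s)$. The set $\cS_0$ is the image in $V$ of the closed locus where $\Phi$ is not quasi-finite, so it is constructible.

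By Chevalley's theorem, $\Phi(\cU)$ is a finite union of locally closed subsets $C_\nu$. Let $E_\nu$ be the set of $(\gamma,s,\xi)\in C_\nu\times(\Lie G\setminus\{0\})$ such that
\[
(\gamma+\exp(\tau\xi),s)\in\overline{C_\nu}\qquad\text{for all }\tau\in\mC.
\]
By the identity theorem, it is equivalent to require this for $\tau$ near $0$. By Taylor's formula, the condition then says that $(\partial_\xi^mh)(\gamma,s)=0$ for all $m\geq 0$ and all local equations $h$ of $\overline{C_\nu}$, where $\partial_\xi$ is the invariant vector field attached to $\xi$. These equations are algebraic in $(\gamma,s,\xi)$, so $E_\nu$ is Zariski closed in $C_\nu\times(\Lie G\setminus\{0\})$. It remains to show that $\cS_1$ is the union of the images of the $E_\nu$ in $V$.

Let $Z\subset U_s$ be exceptional with group $B\neq0$. Some $C_\nu$ meets the irreducible set $\overline{\Psi_s(Z)}\times\{s\}$ in a dense subset. For a point $(\gamma,s)$ of this subset and a non-zero $\xi\in\Lie B$, we have $(\gamma,s,\xi)\in E_\nu$.

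Conversely, let $(\gamma,s,\xi)\in E_\nu$. The Zariski closure $B$ of $\exp(\mC\xi)$ is a non-trivial connected algebraic subgroup. The set $(\gamma+B)\times\{s\}$ lies in $\overline{C_\nu}$ and meets its open subset $C_\nu$. Thus $\Psi_s(U_s)$ contains a dense open subset of $\gamma+B$. Some irreducible component of $\Psi_s^{-1}(\gamma+B)$ therefore dominates $\gamma+B$, and this component is exceptional with group $B$.
\end{proof}

\begin{prop}\label{prop:noexceptional}
If one of the conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem~\ref{thmx:B} holds, then $\cS$ is not Zariski dense in $V$.
\end{prop}

\begin{proof}
We will give a countable list of pairs $(B,\Sigma)$ as in Lemma~\ref{lem:count}, independent of $s$, with the following property: for every $s$ and every exceptional $Z\subset U_s$, the list contains a pair in which $B$ is the group of $Z$ and $\Sigma$ contains a dense open subset of $Z^N$. It will follow that $\cS$ lies in a countable union of proper closed subsets of $V$. Then $\cS$ contains no non-empty Zariski open set, so by Lemma~\ref{lem:constructible} it is not dense.

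Recall that there are countably many $B$. Embed $X$ in projective space by $\sA$, and write $x_j=\pi(w_j)$. For an exceptional $Z$, let $e\geq 1$ be the dimension of the linear span of $\pi(Z)$. Each set $\Sigma$ below consists of free tuples by Lemma~\ref{lem:free}.

\smallskip
\noindent\emph{Case \textup{(i)}: $k(\ell-r)\geq n$.}
Let $B'$ be the image of $B$ in $\Alb(W)$. Take $N=k+1$, and let $\Sigma$ be the set of tuples such that the $x_j$ are distinct and $\alpha(w_j)-\alpha(w_1)\in B'$ for all $j$. It contains a dense open subset of $Z^N$ whenever $Z$ has group $B$. Once $w_1$ is chosen, every other $w_j$ lies in $\alpha^{-1}(\alpha(w_1)+B')$, which has dimension at most $b+r$. Hence
\[
\dim\Sigma\leq n+k(b+r)\leq k(\ell+b),
\]
which is \eqref{eq:small}.

\smallskip
\noindent\emph{Case \textup{(ii)}: $k\geq 2$ and $\ell\geq n+1$.}
Take $N=2e+1$. Let $\Sigma_e$ be the set of tuples such that $x_1,\dots,x_{e+1}$ are linearly independent, the remaining $x_j$ lie in their span, and $x_1,\dots,x_N$ impose independent conditions on $H^0(X,\sA^2)$.

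We claim that $\Sigma_e$ contains a dense open subset of $Z^N$. The restriction of $H^0(X,\sA)$ to $\pi(Z)$ has dimension $e+1$. Expand its elements in local coordinates at a smooth point of the closure of $\pi(Z)$, and order monomials lexicographically. Exactly $e+1$ lowest exponents $\nu_0<\dots<\nu_e$ occur. Products of two elements then realize the $2e+1$ distinct exponents
\[
2\nu_0<\nu_0+\nu_1<\dots<\nu_0+\nu_e<\nu_1+\nu_e<\dots<2\nu_e.
\]
So the restriction of $H^0(X,\sA^2)$ to $\pi(Z)$ has dimension at least $2e+1$, and $2e+1$ general points of $\pi(Z)$ impose independent conditions on it. The other two requirements hold for general tuples by the definition of $e$. This proves the claim.

Put $\mu=\min(e,n)$. Once $x_1,\dots,x_{e+1}$ are chosen, each of the other $e$ points lies in the intersection of $X$ with a fixed $\mP^e$. Hence $\dim\Sigma_e\leq(e+1)n+e\mu$. Since $1\leq\mu\leq n$, we have
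\[
2e(n+1)-(e+1)n-e\mu=e(n+2-\mu)-n\geq\mu(n+2-\mu)-n\geq 1.
\]
Thus $\dim\Sigma_e\leq 2e(n+1)\leq(N-1)\ell$, and \eqref{eq:small} holds for every $B$.

\smallskip
\noindent\emph{Case \textup{(iii)}: $\ell\geq 2n-1$.}
If $e\geq 2$, take $N=3$ and let $\Sigma$ be the set of triples for which $x_1,x_2,x_3$ are linearly independent. It contains a dense open subset of $Z^3$, and $\dim\Sigma\leq 3n\leq 2(2n-1)\leq 2\ell$.

If $e=1$, the closure of $\pi(Z)$ is a line. Take $N=2$ and let $\Sigma$ be the set of pairs such that $x_1\neq x_2$ and the line through $x_1$ and $x_2$ lies in $X$. It contains a dense open subset of $Z^2$. Since $X$ has a connected \'etale cover of degree $d>1$, it is not a linear space. Hence $\dim\Sigma\leq 2n-1\leq\ell$.
\end{proof}

We can now deduce the theorems.

\begin{theorem}[= Theorem \ref{thmx:B}]\label{thm:B}
Let $K=F$, and let $\sL$ be a $k$-separating line bundle on $Y$ satisfying \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Then a general $D\in|\sL|$ satisfies \textup{(1)} and \textup{(2)} of Theorem~\ref{thmx:A}.
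\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{lem:bertini}. By Proposition~\ref{prop:noexceptional}, the set $\cS\cap V(\Fbar)$ is not Zariski dense in $V$. Its closure is defined over $\Fbar$, and the union of the Galois conjugates of this closure is a proper closed subset defined over $F$. It therefore suffices to prove (2) for the divisor $D$ of a non-zero section $s\in V(\Fbar)\setminus\cS$.

Suppose that $U_s$ has an infinite set $R$ of $S$-integral points over some number field. After enlarging the field and $S$, the morphism $\Psi_s$ extends to models of $U_s$ and $G$. Let $Z$ be a positive-dimensional irreducible component of the Zariski closure of $R$ in $U_s$. Then $\Psi_s(R\cap Z)$ is a Zariski dense set of integral points of $\overline{\Psi_s(Z)}$. By Theorem~\ref{thm:cosets}(1), $Z_{\mC}$ is exceptional, which contradicts $s\notin\cS$. So $U_s$ is arithmetically hyperbolic. By \eqref{eq:split} and Lemma~\ref{lem:permanence}(2), so is $X\setminus\varphi(D)$.
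\end{proof}

\begin{theorem}[= Theorem \ref{thmx:A}]\label{thm:A}
Let $K=F$, $d\geq n+2$ and $m\geq n+3$. Then $\sL=\varphi^*(\omega_X\otimes\sA^m)$ is ample, and a general $D\in|\sL|$ satisfies \textup{(1)} and \textup{(2)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:explicit}, $\sL$ is $2$-separating and hence ample. All the $\sL_i$ are isomorphic to $\pi^*(\omega_X\otimes\sA^m)$, so $\rho=1$ and condition (ii) holds. Apply Theorem~\ref{thm:B}.
\end{proof}

\begin{theorem}[= Theorem \ref{thmx:E}]\label{thm:E}
Let $K=\mC$, and let $\sL$ be as in Theorem~\ref{thm:B} or Theorem~\ref{thm:A}. For a general $D\in|\sL|$, every holomorphic map $\mC\to X\setminus\varphi(D)$ is constant.
\end{theorem}

\begin{proof}
A non-constant map lifts to $U_s$. By Theorem~\ref{thm:cosets}(2), the Zariski closure of the image of the lift is exceptional. By Proposition~\ref{prop:noexceptional}, this does not happen for general $s$.
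\end{proof}

\begin{example}\label{exam:sharp}
Let $1\leq r\leq n-1$ and $2\leq d\leq n+r$. Let $A'\to A$ be an isogeny of degree $d$ between abelian varieties of dimension $n-r$, and let $\varphi\colon Y=\mP^r\times A'\to X=\mP^r\times A$ be the induced cover. We take $W=Y_{\Fbar}$, whose Albanese fibres have dimension $r$. For $\sM$ very ample on $A$ and $m\gg0$, the bundle $\sL=\varphi^*(\sO(1)\boxtimes\sM^m)$ is $1$-separating with respect to $\sO(1)\boxtimes\sM$, and $\rho=1$. We show that $U_s$ contains a copy of $\mG$ for general $s$.

Partition $\{1,\dots,d\}$ into sets $I$ and $J$ with $\#I\leq n$ and $\#J\leq r$. Put
\[
\Omega=\{(x,x',a)\in\mP^r\times\mP^r\times A':\ s_i(x,a)=0\text{ for }i\in I,\ \ s_j(x',a)=0\text{ for }j\in J\}.
\]
Any $n$ ample divisors on $Y$ meet, and so do any $r$ hyperplanes in $\mP^r$. Thus $\Omega$ is non-empty, and $\dim\Omega\geq n+r-d$. For general $s$, the part of $\Omega$ with $x=x'$ has dimension at most $n-d$, by the proof of Lemma~\ref{lem:bertini}. When $x\neq x'$, the pair $((x,a),(x',a))$ is free, so asking some $s_i$ to vanish at both points is one more independent linear condition on $s$. For general $s$, the part of $\Omega$ where this happens has dimension at most $n+r-d-1$.

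Choose a point of $\Omega$ in neither part. On the line joining $(x,a)$ and $(x',a)$, each $s_i$ is a non-zero linear form vanishing at one of these two points. So this line meets $U_s$ in a copy of $\mG$, and $X\setminus\varphi(D)$ is not arithmetically hyperbolic. This shows that (i) is optimal for $k=\rho=1$. Taking $r=n-1$ shows that (iii) is optimal, and that the hypothesis $k\geq 2$ in (ii) cannot be dropped when $n\geq 3$.
\end{example}

\begin{remark}
In case (ii), the proof of hyperbolicity does not use that $Y$ is connected. Take $Y$ to be a disjoint union of $n+2$ copies of $X$, and take $W=X$. We find that on any $X$, the complement of $n+2$ general members of $|\sA^m|$, $m\geq 2$, is arithmetically hyperbolic and contains no entire curve.
\end{remark}

\section{\bf Proof of Theorem \ref{thmx:C} and Corollary \ref{corox:D}}
\label{sec:alldegrees}

In this section $K=F$. We first construct the divisor that will serve as a double fibre.

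Hypersurfaces in $\mP^n$ with finitely many points over every number field were exhibited by Noguchi \cite{Noguchi03}. For completeness we give a short construction by projection, in the spirit of the hyperbolic surfaces of Shiffman and Zaidenberg \cite{SZ}. It uses the following consequence of Faltings's work, due to Frey \cite[Proposition 2]{Frey}: a smooth projective curve with infinitely many points of degree at most $n$ over some number field has gonality at most $2n$ over $\Fbar$.

\begin{lemma}\label{lem:E}
There is an ample effective divisor $E$ on $X$ such that both $E$ and $X\setminus E$ are arithmetically hyperbolic.
\end{lemma}

\begin{proof}
There is a finite surjective morphism $X\to\mP^n$ over $F$. By Lemma~\ref{lem:permanence}(1), we may therefore assume that $X=\mP^n$.

Let $C$ be a smooth plane curve of degree $2n+2$ over $F$. Its gonality is $2n+1$. By Frey's theorem, $P=C^{n-1}$ has finitely many points of degree at most $n$ over each number field. Let $\sM$ be the $n$-th power of a very ample line bundle on $P$, so that any $n+1$ distinct points impose independent conditions on $H^0(P,\sM)$. Choose $n+1$ general sections of $\sM$ over $F$. They have no common zero, so they define a finite morphism $\psi\colon P\to\mP^n$.

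Given $n+1$ distinct points of $P$, they have the same image only if the square matrix of values of the sections has rank at most one. This is a condition of codimension $n^2$ on the sections, while the points vary in a family of dimension $(n+1)(n-1)<n^2$. So every geometric fibre of $\psi$ has at most $n$ points. Consequently, a point of the hypersurface $H=\psi(P)$ over a number field $F'$ is the image of a point of degree at most $n$ over $F'$. Hence $H$ is arithmetically hyperbolic.

Let $H_1,\dots,H_{2n+1}$ be general translates of $H$ under $\mathrm{PGL}_{n+1}(F)$, so that no $n+1$ of them meet, and put $E=\sum H_i$. Then $E$ is arithmetically hyperbolic. The same holds for its complement by \cite{NW}; we recall the argument. The equations of the $H_i$ define a finite morphism $\mP^n\to\mP^{2n}$ sending $\mP^n\setminus E$ into the standard torus. If $\mP^n\setminus E$ had infinitely many integral points, then by Theorem~\ref{thm:cosets}(1) the image would contain a curve
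\[
\tau\longmapsto(c_1\tau^{a_1}:\dots:c_{2n+1}\tau^{a_{2n+1}})
\]
with all $c_i\neq0$ and with integers $a_i$ not all equal. Every coordinate vanishes at one of the limit points $\tau=0,\infty$ of this curve. But at most $n$ coordinates vanish at any point of the image, a contradiction.
\end{proof}

\begin{prop}\label{prop:pencil}
Let $Y$ be a projective variety over $\Fbar$, and let $f$ be a section of a line bundle $\sN$ on $Y$ such that $\{f=0\}$ and $\{f\neq0\}$ are both arithmetically hyperbolic. Let $s,s'$ be non-zero sections of $\sN^2$ with
\[
s'=\lambda s+\mu f^2,\qquad\lambda,\mu\in\Fbar^{\times}.
\]
Then $U=Y\setminus\{ss'=0\}$ is arithmetically hyperbolic.
\end{prop}

\begin{proof}
Inside the total space of $\sN|_U$, let $U'$ be defined by the equation $v^2=s$. Then $U'\to U$ is finite \'etale of degree two, and $h=f/v$ is a regular function on $U'$. Since $\lambda+\mu h^2=s'/s$ has no zeros, $h$ is a morphism
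\[
h\colon U'\longrightarrow\mA^1\setminus\bigl\{\pm\sqrt{-\lambda/\mu}\bigr\}.
\]
The target is $\mP^1$ minus three points, so it is arithmetically hyperbolic. The fibre of $h$ over $0$ maps quasi-finitely to $\{f=0\}$, and every other fibre maps quasi-finitely to $\{f\neq0\}$. By Lemma~\ref{lem:permanence}(1), all the fibres are arithmetically hyperbolic, and hence so is $U'$. Lemma~\ref{lem:permanence}(2) completes the proof.
\end{proof}

\begin{theorem}[= Theorem \ref{thmx:C}]\label{thm:C}
Let $\varphi\colon Y\to X$ be geometrically Galois of degree $d\geq 2$, and let $p$ be a prime dividing $d$. After a finite extension of $F$, unnecessary if $d=2$, there are an ample $\sL$ and a base-point-free system $\mathfrak d\subset|\sL|$ of dimension $h^0(Y,\sL)/p$ such that, for general $D\in\mathfrak d$, the divisor $D$ is smooth and geometrically irreducible, $\varphi(D)$ is ample with normalization $D$, and $X\setminus\varphi(D)$ is arithmetically hyperbolic.
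\end{theorem}

\begin{proof}
Extend $F$ so that it contains a primitive $p$-th root of unity $\zeta$ and so that some deck transformation $\sigma$ of order $p$ is defined over $F$. If $d=2$, both conditions already hold. Let $E$ be a large multiple of the divisor in Lemma~\ref{lem:E}. Put $\sN=\varphi^*\sO_X(E)$, and let $f\in H^0(Y,\sN)$ be the pullback of the canonical section of $\sO_X(E)$. Then $\sL=\sN^2$ is $1$-separating. As $\sL$ is pulled back from $X$, the automorphism $\sigma$ acts on $H^0(Y,\sL)$, and it fixes $f^2$. Define
\[
V_\zeta=\{u\in H^0(Y,\sL):\sigma^*u=\zeta u\},\qquad\mathfrak d=\mP(Ff^2\oplus V_\zeta).
\]

The $p$ eigenspaces of $\sigma$ are the spaces of sections of $p$ line bundles on $Y/\langle\sigma\rangle$, namely the twists of the pullback of $\sO_X(2E)$ by the powers of a $p$-torsion line bundle. These have equal Euler characteristics by the Riemann--Roch theorem, and they have no higher cohomology because $E$ is large. Hence $\dim\mathfrak d=\dim V_\zeta=h^0(Y,\sL)/p$.

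Let $y\in Y(\Fbar)$ and $x=\varphi(y)$. The fibres of $\sL$ at the points of $\varphi^{-1}(x)$ are canonically identified with one another. Evaluation on $\varphi^{-1}(x)$ is surjective by Lemma~\ref{lem:free}, and it is $\sigma$-equivariant, so it is surjective on $\zeta$-eigenspaces. Since $\langle\sigma\rangle$ acts freely, there is $u\in V_\zeta\otimes\Fbar$ that is non-zero at $y$ and vanishes at all points of $\varphi^{-1}(x)$ outside the orbit of $y$. Thus $\mathfrak d$ is base-point-free. By Bertini's theorem and the connectedness of ample divisors, a general $D\in\mathfrak d$ is smooth and geometrically irreducible.

The section $u$ satisfies $u(y')\neq u(y)$ for every $y'\neq y$ in $\varphi^{-1}(x)$, whereas $f^2(y')=f^2(y)$. So if $x\notin E$, passing through $y$ and $y'$ imposes two independent conditions on $\mathfrak d$. For general $D$, the set of $x\notin E$ with two preimages on $D$ therefore has dimension at most $n-2$. Moreover $D\not\subset\varphi^{-1}(E)$, since $\mathfrak d$ is base-point-free. Hence $D\to\varphi(D)$ is birational, and $\varphi(D)=\varphi_*D$ is ample by \eqref{eq:split}.

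Finally, a general $D\in\mathfrak d$ is the divisor of a section $s=f^2+u$ with $u\in V_\zeta\otimes\Fbar$, and
\[
\sigma^*s=f^2+\zeta u=\zeta s+(1-\zeta)f^2.
\]
The schemes $\{f=0\}$ and $\{f\neq0\}$ are finite over $E$ and $X\setminus E$ respectively, so they are arithmetically hyperbolic. By Proposition~\ref{prop:pencil}, so is $Y\setminus(D\cup\sigma^*D)$, and hence so is its open subset $\varphi^{-1}(X\setminus\varphi(D))$. We conclude by Lemma~\ref{lem:permanence}(2).
\end{proof}

\begin{corollary}[= Corollary \ref{corox:D}]
Assertions \textup{(1)}, \textup{(2)} and \textup{(3)} of Corollary~\ref{corox:D} hold for every smooth projective $F$-variety $X$ of dimension $n\geq 2$.
\end{corollary}

\begin{proof}
In (1) the fundamental group has a finite quotient of order at least $n+2$, and in (2) it has one of order at least $2$. The corresponding Galois cover is defined over a finite extension of $F$. Apply Theorem~\ref{thm:A} in the first case and Theorem~\ref{thm:C} in the second, noting that $D\to X$ is unramified. The linear systems have positive dimension and $D\mapsto\varphi(D)$ is finite-to-one, so we obtain infinitely many divisors.

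For (3), let $E$ be a very ample multiple of the divisor in Lemma~\ref{lem:E}, and let $f$ be the canonical section of $\sO_X(E)$. For a general $u\in H^0(X,\sO_X(2E))$, the sections $s=f^2+u$ and $s'=f^2-u$ define smooth, geometrically irreducible, ample divisors. Since $s'=-s+2f^2$, Proposition~\ref{prop:pencil} applies.
\end{proof}

\begin{remark}\label{rem:limits}
Both bounds on the degree stop at known open problems. Suppose that $W$ has irregularity zero, that $d=n+1$, and that $\sL$ is a $1$-separating bundle pulled back from $X$. For general $s$, the sections $s_1,\dots,s_{n+1}$ have no common zero, so $\Psi_s\colon U_s\to\mG^n$ is finite and surjective, and Theorem~\ref{thm:cosets} gives no information. Extending Theorem~\ref{thmx:A} to this case would prove the Lang--Vojta conjecture over number fields for these ramified covers of tori. The case $d=1$ of Theorem~\ref{thmx:C} would give a smooth plane curve with arithmetically hyperbolic complement. As far as we know, no such curve has been found.
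\end{remark}

\end{document}
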